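\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal E}
\newcommand{\Z}{\mathcal Z}
\newcommand{\e}{\mathbf e}
\newcommand{\jv}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{STEP #1}}\\}

\begin{document}
\title{Propagation of Chaos for the Thermostatted Hard Sphere Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In nonequilibrium molecular dynamics a gas is driven by an external field while a Gaussian thermostat holds its kinetic energy fixed. The equations of motion are deterministic, do not preserve phase space volume, and couple each particle to all the others. We consider $N$ hard spheres evolving in this way in dimension $d\ge3$, and prove propagation of chaos in the Boltzmann--Grad limit, for a short time as in Lanford's theorem. The limit is the thermostatted Boltzmann equation. The proof covers every smooth bounded friction that is computed from the velocities.
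\end{abstract}
\maketitle

\section{Introduction}
\noindent
A dilute gas of hard spheres is described by the Boltzmann equation
\begin{equation}\label{boltz}
\partial_tf+v\cdot\nabla_xf=Q(f,f).
\end{equation}
We let each particle carry a charge $c$ from a finite set, so that $f=f_t(z)$ with $z=(x,v,c)$, $x\in\T^d=\R^d/\mathbb Z^d$ and $v\in\R^d$. Integrals over velocities always include the sum over charges. The collision operator is
\[
Q(f,f)(z)=\iint B\,\big[f(x,v',c)f(x,v_*',c_*)-f(x,v,c)f(x,v_*,c_*)\big]\,d\omega\,dv_*,
\]
where $\omega\in\mathbb S^{d-1}$, $B=((v-v_*)\cdot\omega)_+$ and
\begin{equation}\label{rule}
v'=v-((v-v_*)\cdot\omega)\omega,\qquad v_*'=v_*+((v-v_*)\cdot\omega)\omega .
\end{equation}
The products in $Q$ express the hypothesis that particles about to collide are independent. Kac~\cite{kac} formulated asymptotic independence as follows.

\begin{definition}
A sequence of symmetric laws for $(z_1,\dots,z_N)$ is \emph{$f$-chaotic} if, for each $k$, the law of $(z_1,\dots,z_k)$ converges weakly to $f^{\otimes k}$ as $N\to\infty$.
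\end{definition}

\noindent
This holds if and only if the empirical measure $\mu^N=N^{-1}\sum_i\delta_{z_i}$ converges to $f$ in probability \cite[Proposition 2.2]{sznitman}. Kac showed that chaos is propagated by a model with random collisions. For deterministic hard spheres, Lanford~\cite{lanford} proved it for a short time; see also~\cite{gst}. Deng, Hani and Ma~\cite{dhm} extended this to the lifespan of a regular solution of \eqref{boltz}, and there are now long-time results for short-range potentials~\cite{djw,oai}. All of these deterministic systems are Hamiltonian, and a particle feels only those that it meets. The systems used to simulate transport have neither property.

\subsection{The thermostatted hard sphere gas}
Consider $N$ spheres of diameter $\eps$ in $\T^d$, with $N\eps^{d-1}=1$. When $x_j-x_i=\eps\omega$, the pair $(v_i,v_j)$ is changed according to \eqref{rule}. Between collisions,
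\begin{equation}\label{motion}
\dot x_i=v_i,\qquad \dot v_i=F(v_i,c_i)-\alpha_Nv_i .
\end{equation}
The Gaussian thermostat \cite{ehfml,em} is the choice
\begin{equation}\label{gauss}
\alpha_N=\frac{\sum_iF(v_i,c_i)\cdot v_i}{\sum_i|v_i|^2},
\end{equation}
which keeps $U=N^{-1}\sum_i|v_i|^2$ constant. We assume that $d\ge3$ and that
\[
F(v,c)=F_1(v,c)\,\e ,
\]
where $\e$ is a fixed unit vector and $F_1$ is smooth with bounded first and second derivatives. The main example is $F=cE\e$ with $c=\pm1$: two species are driven through each other by a constant field. This is the colour conductivity model of~\cite{ehfml}.

The initial law is $\Z_N^{-1}f_0^{\otimes N}$, restricted to configurations without overlap. Here $\Z_N$ is the normalization and $f_0$ is a $C^1$ probability density with
\begin{equation}\label{data}
f_0+|\nabla_{x,v}f_0|\le C_0e^{-\beta|v|^2},\qquad\beta>0 .
\end{equation}
Put $U_0=\int|v|^2f_0$. The expected limit is the thermostatted Boltzmann equation
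\begin{equation}\label{limit}
\partial_tf+v\cdot\nabla_xf+\nabla_v\cdot\big((F-\alpha(t)v)f\big)=Q(f,f),\qquad
\alpha(t)=\frac1{U_0}\int F\cdot v\,f_t .
\end{equation}

Equations of this type are used in the kinetic theory of thermostatted gases, for instance in~\cite{vanzon}, but the existing derivations concern simpler dynamics. Bonetto, Carlen, Esposito, Lebowitz and Marra~\cite{bcelm} treat random collisions with a background. Carlen, Mustafa and Wennberg~\cite{cmw} treat the random binary collisions of Kac. On the deterministic side, Chernov, Eyink, Lebowitz and Sinai~\cite{cels} prove Ohm's law for one particle among fixed scatterers. Castorrini~\cite{castorrini} has recently obtained a mean-field limit for many such particles, which share a thermostat but do not collide with each other. To our knowledge \eqref{limit} has not been derived from \eqref{motion}--\eqref{gauss} on any time interval.

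We give such a derivation. Theorem~\ref{main} states that, on an interval $[0,T]$ independent of $N$, the law of the particles is $f_t$-chaotic and $\alpha_N$ converges to $\alpha$. It follows from Theorem~\ref{feedback}, in which the friction may be \emph{any} smooth bounded function of time, velocities and charges. No symmetry, mean-field structure or uniform bound on derivatives is needed there. The time $T$ is short, and we make no claim about long times or stationary states.

The strategy comes from~\cite{cmw}, which builds on~\cite{bcelm}. There the thermostat is \emph{quenched}, that is, replaced by a given function of time. Recollisions are controlled by an expansion over trees, and two motions are then compared by giving them the same collision history. For deterministic spheres this comparison cannot start from the same initial positions. The fluctuations of $\alpha_N$ should be of order $N^{-1/2}$, which equals $\eps$ when $d=3$, and each collision magnifies a displacement by a factor of order $1/\eps$. We therefore keep the collision history and move the initial positions. If a group of particles is translated rigidly and no collision is created or lost, then the velocities and the thermostat do not change at all. This allows us to compare pairs in contact with pairs at a small macroscopic distance, without knowing in advance that $\alpha_N$ concentrates.

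The decomposition into collision clusters goes back to Sinai~\cite{sinai}. The parametrization of clusters by their collisions and the Mayer expansion of their overlaps are taken from Bodineau, Gallagher, Saint-Raymond and Simonella~\cite{bgss}. In that work distinct clusters move independently. Here they all interact through $\alpha_N$, and the estimates must hold for a friction that reacts to every collision.

Section 2 treats the quenched equation. In Section 3 we describe the dynamics by collision histories and show that recollisions are rare. Section 4 contains the comparison of configurations with a common history. In Section 5 we prove propagation of chaos.

\section{An approximation equation}
\noindent
Fix a constant $\bar\alpha$ and write $\jv v^2=1+|v|^2$. The time $T\le1$ will be chosen small in terms of $d,F,C_0,\beta,\bar\alpha$ and the set of charges. Constants $C$ may depend on these data and on test functions. Constants raised to a power $n$ depend on the data only.

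Suppose that a group of particles moves with a friction bounded by $\bar\alpha$, and that its members collide only with each other. Then $\sum_i\jv{v_i}^2$ has a bounded logarithmic derivative. We take $T$ so small that
\begin{equation}\label{energy}
\textstyle\sum_i\jv{v_i}^2\ \text{ changes by at most a factor $2$ on }[0,T].
\end{equation}

For a given measurable function $\alpha$ with $|\alpha|\le\bar\alpha$, the \emph{quenched equation} is
\begin{equation}\label{quenched}
\partial_tf+v\cdot\nabla_xf+\nabla_v\cdot\big((F-\alpha(t)v)f\big)=Q(f,f),\qquad f|_{t=0}=f_0 .
\end{equation}
We write $a(t)=\int_0^t\alpha$, and similarly $\tilde a$ and $a_N$ for the primitives of $\tilde\alpha$ and $\alpha_N$.

\begin{lemma}\label{series}
If $T$ is small, \eqref{quenched} has a mild solution $f^\alpha$ on $[0,T]$, and
\[
|f_t^\alpha|\le Ce^{-\beta|v|^2/4},\qquad
|f_t^\alpha-f_t^{\tilde\alpha}|\le Ce^{-\beta|v|^2/4}\sup_{s\le t}|a(s)-\tilde a(s)| .
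\]
\end{lemma}

\begin{proof}
Iterating Duhamel's formula gives a series, as in~\cite{lanford}. Its $n$-th term at $(t,z)$ is an integral over the following backward motions. Start from $z$ at time $t$. At times $t>t_1>\dots>t_{n-1}>0$, add a particle with velocity $v_{k+1}$ at the position of one already present, and choose $\omega_k$. Apply \eqref{rule} to the pair for the gain term, and do nothing for the loss term. The integrand is
\[
\pm\prod_kB_k\ \exp\Big(-\sum_i\int(\operatorname{div}_vF(v_i,c_i)-d\alpha)\,ds\Big)\prod_if_0(z_i(0)),
\]
where each time integral runs over the life of particle $i$.

Let $\En=\jv v^2+\sum_k\jv{v_{k+1}}^2\ge n$. By \eqref{energy} and \eqref{data}, the last two factors are together at most $C^ne^{-\beta\En/2}$. The sum of $\int B_k\,d\omega_k$ over the possible partners is at most $C\En\jv{v_{k+1}}$. Moreover $\En^{n-1}/(n-1)!\le C^ne^{\beta\En/8}$. Hence the $n$-th term is bounded by $C(CT)^{n-1}e^{-\beta|v|^2/4}$, and this remains true if a fixed power of $\En$ is inserted in the integrand. For small $T$ the series converges absolutely and solves the mild equation.

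Next run the backward motion with $\alpha$ and with $\tilde\alpha$, using the same parameters, and put $\eta=\sup_{s\le t}|a-\tilde a|$. The variables $w_i=e^av_i$ satisfy $\dot w_i=e^aF(e^{-a}w_i,c_i)$. Both motions undergo the same linear isometries \eqref{rule}, which do not increase the Euclidean distance between the two vectors $(w_i)_i$. Each added particle brings an error of at most $C\eta|v_{k+1}|$. By Gronwall's lemma, all velocities and positions differ by at most $C\eta\En^2$.

Every factor in the integrand is Lipschitz. So if $\alpha$ is moved linearly to $\tilde\alpha$, the derivative of the $n$-th term satisfies the previous estimate with an additional factor $C\eta\En^3$ in the integrand. Summing over $n$ gives the second bound.
\end{proof}

We need uniqueness among measures $\mu_t$ that satisfy, for some finite $C$,
\begin{equation}\label{class}
\int g(x)e^{\beta|v|^2/8}\,d\mu_t\le C\|g\|_{L^1}\quad\text{for all continuous }g\ge0\text{ and all }t\le T.
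\end{equation}
Such a measure has the form $dx\,\mu_t(x,dv)$, and the collision term is defined by
\[
\int\phi\,Q(\mu,\mu)=\frac12\int dx\iiint B\,\Delta\phi\ d\omega\,\mu(x,dv)\,\mu(x,dv_*),
\]
where $\Delta\phi=\phi(x,v',c)+\phi(x,v_*',c_*)-\phi(x,v,c)-\phi(x,v_*,c_*)$.

\begin{lemma}\label{unique}
A weakly continuous family of probability measures that satisfies \eqref{class} and solves \eqref{quenched} weakly is equal to $f^\alpha$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the total variation norm and write $f=f^\alpha$. Both $\mu$ and $|f|$ satisfy \eqref{class}, so for every $R\ge1$
\[
\|Q(\mu,\mu)-Q(f,f)\|\le C\int\jv v\,d|\mu-f|\le CR\|\mu-f\|+Ce^{-\beta R^2/16}.
\]
The transport flow preserves $\|\cdot\|$. Duhamel's formula and Gronwall's lemma give $\|\mu_t-f_t\|\le Ce^{CR-\beta R^2/16}$. Let $R\to\infty$.
\end{proof}

\section{Collision histories and recollisions}
\noindent
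From now on the friction in \eqref{motion} is of the form
\begin{equation}\label{general}
\alpha_N=\mathcal A_N(t,v_1,c_1,\dots,v_N,c_N),\qquad \mathcal A_N\text{ smooth},\quad|\mathcal A_N|\le\bar\alpha .
\end{equation}
We return to \eqref{gauss} at the end of Section 5.

\subsection{The collision history}
A motion is \emph{regular} if it has finitely many collisions, none of which is grazing or simultaneous with another. The following is a version of Alexander's theorem~\cite{alexander}.

\begin{lemma}
Almost every initial datum generates a regular motion on $[0,T]$.
\end{lemma}

\begin{proof}
Fix $N$ and a bound on the initial energy. The motion then stays in a compact set, on which the vector field has bounded divergence. Collisions preserve the flux measure on the boundary of phase space.

Map an initial datum to the time and phase point of its $k$-th collision, the earlier ones being regular. By the area formula, the volume of a set of data is at most a constant, independent of $k$, times the measure of its image with respect to time and flux. Grazing and multiple contacts have zero flux, so they are reached only from a null set. The images for different $k$ are disjoint, since the motion can be run backwards, and the total flux is finite. Hence the number of collisions is an integrable function of the datum.
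\end{proof}

The \emph{clusters} at time $t$ are the connected components of the graph of collisions before $t$. A collision is \emph{merging} if it joins two clusters, and \emph{internal} otherwise.

A \emph{history} $h$ on $[0,t)$ consists of the initial velocities and charges, and a list of \emph{events} $(t_k,i_k,j_k,\omega_k)$. We require that $t_1<t_2<\dots<t$, that $i_k<j_k$, and that the pairs $\{i_k,j_k\}$ form a forest. A history generates a motion as follows.
\begin{itemize}
\item At first each particle is a cluster. The velocities follow \eqref{motion} and \eqref{general}.
\item Spheres of the same cluster collide whenever they touch. Spheres of different clusters ignore each other.
\item At time $t_k$ the cluster of $j_k$ is translated, together with its past, so that $x_{j_k}-x_{i_k}=\eps\omega_k$. The pair collides and the two clusters become one.
\end{itemize}
The history is \emph{admissible} if this motion is regular, each pair $(i_k,j_k)$ is incoming, and the two clusters joined at $t_k$ have no other contact up to that time. Only admissible histories are counted in the integrals below.

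An admissible history determines all velocities, and hence $\alpha_N$. It determines the trajectories up to one translation $y_A\in\T^d$ for each cluster $A$. Let $\chi_{AA'}$ be $1$ if a sphere of $A$ and a sphere of $A'$ have centres within distance $\eps$ at some time in $[0,t)$, and $0$ otherwise. It depends only on $h$ and $y_{A'}-y_A$. Products of the factors $1-\chi_{AA'}$ run over unordered pairs of distinct clusters. Put
\[
dh=\prod_idv_i\prod_k\eps^{d-1}B_k\,dt_k\,d\omega_k,\qquad B_k=\big((v_{i_k}-v_{j_k})(t_k-)\cdot\omega_k\big)_+,
\]
where the sum over the discrete data is included.

\begin{lemma}\label{change}
\emph{(a)} Up to null sets, initial data correspond bijectively to pairs $(h,y)$ with $\prod(1-\chi_{AA'})=1$, and Lebesgue measure corresponds to $dh\,dy$.

\emph{(b)} Let $S$ be a set of $n$ particles. Let $G(h)\ge0$ vanish unless $S$ is a union of clusters. For small $\eps$,
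\begin{equation}\label{ghost}
\frac1{\Z_N}\int dh\,G\int\prod_{i\notin S}f_0(z_i(0))\prod_{A,A'\subset S^c}(1-\chi_{AA'})\prod_{A\subset S^c}dy_A
\le2^n\sup_{Z'}\int G\,dh_S .
\end{equation}
Here $h_S$ is the part of the history that concerns $S$, and $Z'$ is an initial datum for the other particles. On the right side these collide among themselves and ignore $S$, while all $N$ velocities enter the friction.
\end{lemma}

\begin{proof}
We use induction over the events. Given the first $k-1$ events, continue the motion without further events for as long as it is regular. This continuation does not involve the translations, because $F$ and $\mathcal A_N$ do not depend on positions. Write $x_i(s)=\xi_i(s)+y_A$ for $i\in A$.

The next merging collision is the first contact between two clusters, say of $i\in A$ and $j\in A'$. It has parameters $(s,\omega)$ precisely when no contact occurs earlier and
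\begin{equation}\label{contact}
y_{A'}-y_A=\xi_i(s)-\xi_j(s)+\eps\omega .
\end{equation}
The right side is a Lipschitz function of $(s,\omega)$ with Jacobian $\eps^{d-1}|(v_i-v_j)\cdot\omega|$. By the area formula, $dy_A\,dy_{A'}$ becomes $\eps^{d-1}B\,ds\,d\omega\,dy_{A\cup A'}$. This proves (a).

For (b), fix $h_S$, keep its factors $B_k$ in the integrand, and make the same substitutions for the events outside $S$ only. The events of $S$ are now part of the prescribed rule of motion, which still does not involve the translations. We obtain an integral against $\prod_{i\notin S}f_0$ over data $Z'$ without overlap, each of which occurs at most once. Their total mass is at most $\Z_{N-n}$. Adding one sphere excludes a probability of at most $CN\eps^d=C\eps$, so
\begin{equation}\label{partition}
\Z_{N-n}\le(1-C\eps)^{-n}\Z_N .
\end{equation}
Fubini's theorem completes the proof.
\end{proof}

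By \eqref{partition}, the $k$-th marginal of the initial law is at most $(1-C\eps)^{-k}f_0^{\otimes k}$. Hence $\mu_0^N\to f_0$ and $U\to U_0$ in probability at time $0$.

\subsection{Diagrams}
A \emph{diagram} of order $n$ is a history of $n$ particles on $[0,T]$ whose $n-1$ events form a tree, each event being labelled \emph{real} or \emph{virtual}. Real events act as above. A virtual event fixes the relative position $x_{j_k}(t_k)-x_{i_k}(t_k)=\eps\omega_k$, but it changes no velocity and does not join the clusters. Put $\En=\sum_i\jv{v_i(0)}^2$ and
\[
d\theta=\prod_ie^{-\beta|v_i|^2}dv_i\prod_kB_k\,dt_k\,d\omega_k,
\]
including the sum over charges, trees and labels.

The particles of a diagram move with a \emph{causal friction}. By this we mean a measurable function, bounded by $\bar\alpha$, whose value at time $s$ depends only on $s$, the initial velocities and charges, and the events before $s$. For fixed $Z'$ the friction in \eqref{ghost} is causal, if we set it to zero once the motion ceases to be admissible.

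A diagram \emph{has a cycle} if an internal collision occurs. We also say so if its last event is virtual and two particles on opposite sides of this edge come within distance $\eps$ before that event.

\begin{proposition}\label{diagrams}
The following hold uniformly over causal frictions.

\emph{(i)} $\displaystyle\frac1{n!}\int e^{\beta\En/2}\,d\theta\le C(CT)^{n-1}$.

\emph{(ii)} For each $n$, $\displaystyle\int\mathbf 1_{\rm cycle}\,d\theta\to0$ as $\eps\to0$.
\end{proposition}

\begin{proof}
Given the earlier events and $t_k$, the sum of $\int B_k\,d\omega_k$ over pairs and labels is at most $Cn\En$, by \eqref{energy}. Integrating from the last event to the first gives $(Cn\En T)^{n-1}/(n-1)!$. Since $\En^{n-1}\le C^n(n-1)!\,e^{\beta\En/4}$ and $n^{n-1}\le e^nn!$, this proves (i).

For (ii), fix the tree, the labels and the charges. By (i) we may also fix a bound on the initial speeds. Then $d\theta$ is bounded by a multiple of Lebesgue measure. In this proof constants may depend on $n$ and on that bound.

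Consider the \emph{free motion} of the diagram, lifted to $\R^d$. It uses the same friction, but internal collisions are omitted. We shall show that, outside a set of measure $o(1)$, a contact
\begin{equation}\label{touch}
|x_m(s)-x_l(s)-\kappa|\le\eps,\qquad l\ne m,\quad s\in[0,T],\quad\kappa\in\mathbb Z^d,
\end{equation}
occurs only if $\kappa=0$, $\{l,m\}=\{i_k,j_k\}$ and $|s-t_k|\le\sqrt\eps$ for some $k$. Only boundedly many $\kappa$ need be considered.

\step1
We first project out the force. Let $P$ be the orthogonal projection onto a two-dimensional plane perpendicular to $\e$, and let $\wedge$ be the determinant in this plane. Put
\[
\sigma(s)=\int_0^se^{-a},\qquad w_i=e^aPv_i .
\]
Then $w_i$ is constant between events, and $d(Px_i)=w_i\,d\sigma$. Let $I_b=[t_b,t_{b+1}]$, with $t_0=0$ and $t_n=T$. Let $w_{lm}^b$ be the value of $w_m-w_l$ inside $I_b$. The quantity
\[
L^b=P\big(x_m(s)-x_l(s)-\kappa\big)\wedge w_{lm}^b
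\]
does not depend on $s\in I_b$. If \eqref{touch} holds at some $s\in I_b$, then $|L^b|\le C\eps$.

\step2
Call a function $X$ of the parameters \emph{nondegenerate} if
\[
\lim_{\eta\to0}\ \limsup_{\eps\to0}\ \sup_{\rm frictions}\big|\{|X|\le\eta\}\big|=0 .
\]
This property is preserved by products and by adding terms $O(\eps)$. Reveal the parameters in the order: initial velocities, $t_1,\omega_1,t_2,\omega_2,\dots$. Fubini's theorem gives two rules.

\smallskip
(N1) Let $X$ be nondegenerate and known before $\omega_k$. Let $X'$ be a polynomial in $\omega_k$ of degree at most $4$, with coefficients known before $\omega_k$. If $\max_{\omega_k}|X'|\ge|X|/C$, then $X'$ is nondegenerate. Indeed, the polynomials of this degree with maximum modulus $1$ on the sphere form a compact set, and each has a null zero set. Their sets $\{|\cdot|\le\eta\}$ are therefore uniformly small.

(N2) Let $X$ be nondegenerate, and let $X$ and $Y$ be known before $t_k$. Then $Y+\sigma(t_k)X$ is nondegenerate. Indeed, by causality, $t_k\mapsto\sigma(t_k)$ is a function known before $t_k$, and its derivative is bounded below.

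\smallskip
A collision with $\omega_k=\e$ changes none of the $w_i$, since $P\e=0$. So (N1) has the following consequence, which we call \emph{persistence}. A nondegenerate expression of degree at most two in the current $w_i$, with coefficients known before $\omega_k$, remains nondegenerate after event $k$.

\step3
We next obtain two facts about the velocities.

\smallskip
(V1) If $b\le k$ and $\{i,j\}\ne\{l,m\}$, then $w_{ij}^k\wedge w_{lm}^b$ is nondegenerate. So is $w_{ij}^k\wedge\zeta$ for a fixed $\zeta\ne0$, and hence so is $|w_{ij}^k|$.

At time $0$ these wedge products are nonzero polynomials in the initial velocities. Apply persistence to both factors up to event $b$, and to the first factor alone afterwards.

\smallskip
(V2) Suppose that event $q$ is real and involves exactly one of $i,j$. If $\zeta$ is known before $\omega_q$ and $|\zeta|$ is nondegenerate, then $\zeta\wedge w_{ij}^q$ is nondegenerate.

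Say that $i$ collides with $i'$. The jump of $\zeta\wedge w_{ij}$ is
\[
\pm e^a\big((v_i-v_{i'})\cdot\omega_q\big)(\zeta\wedge P\omega_q).
\]
This product of two linear forms vanishes at $\omega_q=\e$, and its maximum modulus is at least $|\zeta||w_{ii'}^{q-1}|/C$. Thus (N1) applies.

\step4
Fix $l,m,\kappa$. Let $k$ be the event at which $l$ and $m$ become connected in the tree. Call its two particles $i$ and $j$, with $i$ on the side of $l$. The relative positions within each side are known before $t_k$, and
\[
P(x_j-x_i)(t_{k-1})=-\big(\sigma(t_k)-\sigma(t_{k-1})\big)w_{ij}^{k-1}+O(\eps).
\]
Hence, for $b<k$,
\begin{equation}\label{affine}
L^b=Y-\sigma(t_k)\,w_{ij}^{k-1}\wedge w_{lm}^b+O(\eps),
\end{equation}
with $Y$ known before $t_k$.

Suppose that $\{l,m\}\ne\{i,j\}$. By (V1) and (N2), $L^b$ is nondegenerate for $b<k$. For $b\ge k$, evaluate both $L^{b-1}$ and $L^b$ at $s=t_b$. The relative position at that time is known before $\omega_b$, up to $O(\eps)$. So persistence gives the same conclusion.

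Now let $(l,m)=(i,j)$. Let $W$ be the largest interval around $t_k$ whose interior contains no other real event involving $i$ or $j$. Since the events form a tree, no other event involves both. There are three cases.

If $I_b$ precedes $W$, apply (V2) with $\zeta=w_{ij}^b$ at the first real event after $t_b$ that involves $i$ or $j$. By persistence, $w_{ij}^{k-1}\wedge w_{ij}^b$ is nondegenerate. By \eqref{affine} and (N2), so is $L^b$.

If $I_b\subset W$, then for $s\in I_b$
\begin{equation}\label{window}
P(x_j-x_i)(s)=\big(\sigma(s)-\sigma(t_k)\big)w_{ij}^b+O(\eps).
\end{equation}
When $P\kappa\ne0$, it follows from (V1) that $L^b=-P\kappa\wedge w_{ij}^b+O(\eps)$ is nondegenerate. When $P\kappa=0$, a contact forces $|s-t_k||w_{ij}^b|\le C\eps$. Outside a set of measure $o(1)$ this implies $|s-t_k|\le\sqrt\eps$, and then $\kappa=0$.

If $I_b$ follows $W$, let $q$ be the event that ends $W$, and put $\zeta=P(x_j-x_i-\kappa)(t_q)$. Then $|\zeta|$ is nondegenerate. This follows from $|L^{q-1}|\le C|\zeta|$ when $P\kappa\ne0$, and from \eqref{window} when $P\kappa=0$. By (V2) and persistence, $L^b$ is nondegenerate.

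This proves the claim about \eqref{touch}.

\step5
It remains to examine the pair $(i_k,j_k)$ for $|s-t_k|\le\sqrt\eps$. Let $r$ and $u$ be its relative position and velocity. Outside a set of measure $o(1)$, no other event occurs in this interval and $|u|\ge\eps^{1/8}$, by (V1). Since $|r|\le C\sqrt\eps$, we have $(|r|^2)''=2|u|^2+2r\cdot\dot u>0$ on each side of $t_k$. The pair is incoming, because $B_k>0$. So it has no contact before $t_k$, and none after $t_k$ if the event is real.

The actual motion agrees with the free one until its first internal collision. That collision would be a contact of a kind just excluded, so there is none. The second kind of cycle is excluded as well.
\end{proof}

Take the clusters of the $N$-particle system at time $T$, and put $\En_A=\sum_{i\in A}\jv{v_i(0)}^2\ge|A|$. Let $b_N$ be the fraction of particles whose cluster has an internal collision. Let $N\nu_N(s,t)$ be the number of merging collisions in $(s,t]$.

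\begin{corollary}\label{apriori}
If $T$ is small, then
\begin{gather}
\E\frac1N\sum_Ae^{\beta\En_A/2}\le C,\qquad \E\,b_N\to0,\label{ap1}\\
\limsup_N\E\,\nu_N(s,t)^2\le C(t-s)^2,\label{ap2}\\
\limsup_N\E\Big(\int g(x)\min(e^{\beta|v|^2/8},R)\,d\mu_t^N\Big)^k\le(C\|g\|_{L^1})^k,\label{ap3}
\end{gather}
for every continuous $g\ge0$, with $C$ independent of $g$, $k$ and $R$.
\end{corollary}

\begin{proof}
Use Lemma~\ref{change}(a), discard the factors $1-\chi_{AA'}$ between $A$ and the other clusters, and apply \eqref{ghost} with $S=A$. We have $N^{-1}\binom Nn\eps^{(d-1)(n-1)}\le1/n!$. So the clusters of size $n$ are controlled by $(2C_0)^n/n!$ times an integral over diagrams of order $n$. Fix $T$ so small that $(2C_0)^n$ times the bound in Proposition~\ref{diagrams}(i) is at most $C2^{-n}$. Then (i), (ii) and dominated convergence give \eqref{ap1}.

For \eqref{ap2} and \eqref{ap3}, expand the power as a sum over tuples of clusters. By \eqref{ap1}, tuples with a repetition contribute $O(1/N)$. For distinct clusters apply \eqref{ghost} to their union, and integrate the events in reverse order of time. An event of $A$ gives a factor at most $C|A|\En_A$, whatever the friction, so the bound is a product over the clusters.

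In \eqref{ap2}, one event of each cluster lies in $(s,t]$, which gives a factor $|A|(t-s)/T$. In \eqref{ap3}, the velocity weight is at most $e^{\beta\En_A/4}$ by \eqref{energy}, and integration over $y_A$ gives $|A|\,\|g\|_{L^1}$.
\end{proof}

\section{Pathwise comparison of the configurations}
\noindent
We now show that actual collisions have the same effect as collisions between particles at a small macroscopic distance. Let $\vartheta_\delta$ be a standard mollifier on $\T^d$, supported in $|b|\le\delta$. Fix $\phi\in C_c^1$ and put
\[
\mathcal Q_\delta(\mu)=\frac12\iiint B\,\Delta\phi\ \vartheta_\delta(x_*-x)\,d\omega\,\mu(dz)\,\mu(dz_*),
\]
\begin{multline*}
M_t^{N,\delta}=\mu_t^N(\phi)-\mu_0^N(\phi)-\int_0^t\mu_r^N\big(v\cdot\nabla_x\phi+(F-\alpha_Nv)\cdot\nabla_v\phi\big)\,dr\\
-\int_0^t\mathcal Q_\delta(\mu_r^N)\,dr .
\end{multline*}

\begin{proposition}\label{compare}
Let $s_1,\dots,s_p\le s<t\le T$ and $\phi_1,\dots,\phi_p\in C_c^1$. Let $\Psi_0$ be a bounded continuous function of $a_N|_{[0,s]}$, and put $\Psi=\Psi_0\exp\sum_l\mu_{s_l}^N(\phi_l)$. Then
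\[
\limsup_N\big|\E\big[\Psi\,(M_t^{N,\delta}-M_s^{N,\delta})\big]\big|\le C\delta .
\]
\end{proposition}

\begin{proof}
We divide the proof into four steps.

\step1
Apart from the term with $\mathcal Q_\delta$, the increment of $M^{N,\delta}$ is the sum of the jumps of $\mu^N(\phi)$. For a cluster $A$ at time $T$, the jumps of $\sum_{i\in A}\phi(z_i)$ add up to $O(|A|)$, because $\phi$ and its derivative along the flow are bounded. The cluster has fewer than $|A|$ merging collisions. Hence the internal collisions, however many there are, contribute at most $Cb_N$ in total. In particular,
\begin{equation}\label{increment}
|\mu_t^N(\phi)-\mu_s^N(\phi)|\le C\big(t-s+\nu_N(s,t)+b_N\big).
\end{equation}
Each merging collision contributes $N^{-1}(\Delta\phi+O(\eps))$. In $\mathcal Q_\delta(\mu_r^N)$, the pairs that belong to one cluster contribute at most $C_\delta N^{-2}\sum_A|A|\En_A$. By \eqref{ap1}, all these errors vanish in expectation.

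Let $h$ be a history on $[0,r)$ in which $i$ and $j$ lie in different clusters $A$ and $A'$. Place these two clusters so that $x_i(r)=x$ and $x_j(r)=x'$, and define
\[
K(x,x')=\frac1{\Z_N}\int\Psi\prod_lf_0(z_l(0))\prod(1-\chi)\prod_{A''\ne A,A'}dy_{A''},
\]
where $\prod(1-\chi)$ runs over all pairs of clusters. By Lemma~\ref{change}(a) and the substitution \eqref{contact}, what remains to be estimated is
\begin{multline}\label{difference}
\frac1{2N^2}\sum_{i\ne j}\int_s^tdr\int dh\int d\omega\int dx\ B\,\Delta\phi\\
\times\Big[K(x,x+\eps\omega)-\int\vartheta_\delta(b)K(x,x+b)\,db\Big].
\end{multline}
The two terms in the bracket have the same history. They therefore have exactly the same velocities and the same friction.

\step2
Expand $\prod(1-\chi)$ as a sum over graphs on the set of clusters, with weight $-\chi$ on each edge. Let $S$ be the set of particles in the components of $A$ and $A'$, and let $n=|S|$. Resum the edges outside $S$.

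The function $\Psi$ is the product of $\Psi_0$, which depends only on $h$, and one factor for each particle. Every partial product is bounded by $C$. So the particles outside $S$ give a factor that does not depend on $x,x'$, and is at most $C$ times the inner integral in \eqref{ghost}. Write $K=K_1+K_2$, where $K_1$ collects the graphs in which $A$ and $A'$ lie in different components.

We use Penrose's inequality~\cite{penrose}: if $\chi_\ell\in\{0,1\}$ for each edge $\ell$ on a finite vertex set, then
\[
\Big|\sum_{\text{connected graphs}}\ \prod_\ell(-\chi_\ell)\Big|\le\sum_{\text{trees}}\ \prod_\ell\chi_\ell .
\]
The relative translations along the edges of a tree are independent variables of integration. If $\chi_\ell=1$, the two clusters either overlap at time $0$ or have a first contact. In the second case \eqref{contact} turns the edge into a virtual event, with weight $\eps^{d-1}B\,ds\,d\omega$. In the first case we get a volume $C\eps^d$ for each pair of particles. Including these initial overlaps replaces $T$ by $T+C\eps$ in the proof of Proposition~\ref{diagrams}(i). The terms that contain one add up to $O(\eps)$ in each estimate below, and we omit them.

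Consider a forest of two trees, one containing $A$ and the other $A'$. Add $(r,i,j,\omega)$ as a last virtual event. Together with $h_S$ this gives a diagram of order $n$, and each diagram arises at most twice. Bound the factors $f_0$ in $S$ by \eqref{data}, and note that
\[
N^{-2}\binom Nn\eps^{(d-1)(n-2)}\le\frac1{n!}.
\]
By \eqref{ghost} and Proposition~\ref{diagrams}(i), the total weight of these forests in \eqref{difference}, for given $n$, is at most $C2^{-n}$.

\step3
In $K_1$, pass from $x'=x+\eps\omega$ to $x'=x+b$ by translating the whole component of $A'$. None of the factors $\chi$ in the graph changes. Only the factors of $f_0$ and $\Psi$ that belong to this component are affected. By \eqref{data}, the product of such factors over $S$ changes by at most
\[
Cn(\delta+\eps)\prod_{l\in S}C_0e^{-\beta|v_l(0)|^2}.
\]
Apply Penrose's inequality to each of the two components. By Step 2, the contribution of $K_1$ to \eqref{difference} is at most $C(\delta+\eps)\sum_nn2^{-n}$.

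\step4
For $K_2$ we estimate the two terms separately. Penrose's inequality gives a single tree that contains both $A$ and $A'$.

In the term $K_2(x,x+\eps\omega)$, remove the first edge on the path from $A$ to $A'$. This leaves a forest as in Step 2, and each forest comes from at most $n^2$ trees. The factor $\chi$ of the removed edge vanishes unless the resulting diagram has a cycle. So this term is at most
\[
C\sum_nn^2\,\frac{(2C_0)^n}{n!}\sup_{\rm frictions}\int\mathbf 1_{\rm cycle}\,d\theta ,
\]
which tends to zero by Proposition~\ref{diagrams} and dominated convergence.

In the other term, bound $\vartheta_\delta$ by its maximum and integrate over both $x$ and $x'$. Every edge of the tree then becomes a virtual event, so there is one more factor $\eps^{d-1}=1/N$ than in Step 2. The sum over $i,j$ and the integral of $B$ give at most $Cn\En$. By Proposition~\ref{diagrams}(i), this term is at most $C_\delta/N$.
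\end{proof}

\section{Propagation of chaos for the thermostatted dynamics}
\noindent
We first show that the gas follows the quenched equation with whatever friction it has produced. We keep the assumptions on $d$, $F$ and the initial law made in Section 1.1.

\begin{theorem}\label{feedback}
For each $\bar\alpha$ there is a $T>0$ such that the following holds for every sequence of frictions \eqref{general}. If $\phi$ is continuous and $|\phi|\le C\jv v^2$, then
\[
\sup_{t\le T}\Big|\mu_t^N(\phi)-\int\phi\,f_t^{\alpha_N}\Big|\longrightarrow0\qquad\text{in probability}.
\]
\end{theorem}

\begin{proof}
By \eqref{energy} and \eqref{ap1},
\begin{equation}\label{fourth}
\E\sup_{t\le T}\mu_t^N(|v|^4)\le\E\frac4N\sum_A\En_A^2\le C .
\end{equation}
Divide $[0,T]$ into intervals of length $\tau$. By \eqref{ap2}, the probability that $\nu_N$ exceeds $\eta$ on one of them has upper limit at most $C\tau/\eta^2$. Together with \eqref{increment} and \eqref{ap1}, this shows that $\mu^N$ is tight in the Skorokhod space and that its limit points are continuous. The functions $a_N$ are uniformly Lipschitz.

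Let $(\mu,a)$ be the limit in law of a subsequence of $(\mu^N,a_N)$, and put $\alpha=\dot a$. Then $\mu_0=f_0$. Take $k$-th roots in \eqref{ap3}, let $k\to\infty$, and then let $R\to\infty$. Using countably many $g$ and $t$, we find that $\mu$ satisfies \eqref{class} almost surely, with a deterministic constant.

Consequently $\mathcal Q_\delta(\mu_r)$ is bounded uniformly in $\delta$ and $r$. By Lebesgue's differentiation theorem, the mollification in $x$ of $\mu_r(x,\cdot)$ converges weakly to $\mu_r(x,\cdot)$ for almost every $x$. With \eqref{class} this gives $\mathcal Q_\delta(\mu_r)\to\int\phi\,Q(\mu_r,\mu_r)$.

For $\phi\in C_c^1$, define $M_t$ as $M_t^{N,\delta}$ was defined, but with $(\mu,\alpha)$ and the true collision term. Let $N\to\infty$ in Proposition~\ref{compare}, using \eqref{fourth} for uniform integrability, and then let $\delta\to0$. We obtain
\[
\E[\Psi(M_t-M_s)]=0 .
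\]
The functions $\Psi$ are closed under multiplication and generate the $\sigma$-field of $(\mu,a)$ up to time $s$. So $M$ is a martingale.

By \eqref{increment}, \eqref{ap1} and \eqref{ap2}, we also have $\E(M_t-M_s)^2\le C(t-s)^2$. Martingale increments are orthogonal, so summing over finer and finer partitions gives $M=0$. Thus $\mu$ solves \eqref{quenched} almost surely, and $\mu=f^\alpha$ by Lemma~\ref{unique}.

By Lemma~\ref{series}, $f^\alpha$ depends continuously on $a$ in the uniform norm. The assertion follows for bounded $\phi$, and \eqref{fourth} extends it to $\phi$ of quadratic growth.
\end{proof}

It remains to identify the friction in the Gaussian case.

\begin{theorem}\label{main}
There is a $T>0$ such that, on $[0,T]$, equation \eqref{limit} has exactly one weakly continuous solution $f$ with datum $f_0$ that consists of probability densities, has energy $\int|v|^2f_t=U_0$, and is bounded by a multiple of $e^{-\beta|v|^2/4}$.

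Let $N$ hard spheres evolve by \eqref{motion}--\eqref{gauss}, with $N\eps^{d-1}=1$. Then for every continuous $\phi$ with $|\phi|\le C\jv v^2$,
\[
\sup_{t\le T}\Big|\mu_t^N(\phi)-\int\phi\,f_t\Big|+\sup_{t\le T}|\alpha_N(t)-\alpha(t)|\longrightarrow0\qquad\text{in probability}.
\]
In particular, the law of the particles at each time $t\le T$ is $f_t$-chaotic.
\end{theorem}

\begin{proof}
Let $|F|\le C_F\jv v$. By the Cauchy--Schwarz inequality, \eqref{gauss} is bounded by $\bar\alpha=C_F\sqrt{1+4/U_0}$ when $U\ge U_0/4$. Multiply \eqref{gauss} by a smooth cutoff in $U$ that vanishes for $U\le U_0/4$ and equals $1$ for $U\ge U_0/2$. The result is of the form \eqref{general}. The Gaussian dynamics conserves $U$, and $U\to U_0$ in probability. So the two dynamics coincide with probability tending to one.

Theorem~\ref{feedback}, with $\phi=F\cdot v$, now gives
\begin{equation}\label{fixed}
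\sup_{t\le T}\Big|\alpha_N(t)-\frac1{U_0}\int F\cdot v\,f_t^{\alpha_N}\Big|\longrightarrow0
\end{equation}
in probability. By Lemma~\ref{series}, every limit point of $a_N$ therefore satisfies
\[
\dot a(t)=\frac1{U_0}\int F\cdot v\,f_t^{\dot a}.
\]
If $a$ and $\tilde a$ are two solutions with derivatives bounded by $\bar\alpha$, the same lemma gives
\[
|a(t)-\tilde a(t)|\le C\int_0^t\sup_{r\le s}|a(r)-\tilde a(r)|\,ds,
\]
so $a=\tilde a$. Hence $a_N$ converges in probability to a deterministic function $a$.

Put $\alpha=\dot a$ and $f=f^\alpha$. Theorem~\ref{feedback}, Lemma~\ref{series} and \eqref{fixed} give the stated convergence. As a limit of empirical measures, $f_t$ is a probability density, and the choice $\phi=|v|^2$ shows that its energy is $U_0$. Thus $f$ solves \eqref{limit}.

Any other solution in the stated class has a friction $\tilde\alpha$ bounded by $\bar\alpha$. It equals $f^{\tilde\alpha}$ by Lemma~\ref{unique}, and so $\tilde\alpha=\alpha$ by the argument above. Finally, the Gaussian dynamics preserves the symmetry of the law, so convergence of the empirical measure implies chaos.
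\end{proof}

\end{document}
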